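\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dxi}{\,\frac{d\xi}{\pi}}

\title{A sharp Lieb--Thirring inequality and the Hausdorff--Young problem for the $SU(2n)$ scattering transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in an inequality that bounds the sum of the imaginary parts of the eigenvalues of the matrix Zakharov--Shabat operator by the $L^p$ norm of its potential, for all $1<p\le 2$, and we identify the extremizers when $p<2$. We prove a dimension-free Hausdorff--Young inequality for the associated $SU(2n)$-valued nonlinear Fourier transform, in an Orlicz form whose growth is optimal. The usual form of that inequality holds for potentials of area at most $\pi/2$ and fails beyond this threshold.
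\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Suragan}, the Hausdorff--Young inequality for the $SU(1,1)$ nonlinear Fourier transform was established with constant one. This answered a question of Muscalu, Tao and Thiele \cite{MTT} on the constants in an estimate of Christ and Kiselev \cite{CK}. For the compact group $SU(2)$, which governs the focusing nonlinear Schr\"odinger equation, the mass of a potential splits into solitons and radiation. The corresponding $L^p$ problem therefore has two parts.

For the solitons, sharp information is available at the two endpoints. At $p=2$, the trace formula \cite{FT} bounds their total mass by the squared $L^2$ norm. At $p=1$, Klaus and Shaw \cite{KS} showed that there are none unless the $L^1$ norm exceeds $\pi/2$. In between, general results on Dirac operators with complex potentials, such as \cite{Cuenin}, control weighted eigenvalue sums with inexplicit constants. We know of no earlier sharp bound on the total soliton mass for $1<p<2$.

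For the radiation, the quantity in the Plancherel identity is the logarithm of a function that can vanish. Thus the $L^1\to L^\infty$ endpoint used in \cite{Suragan} is missing, and the zeros can behave badly even for Schwartz potentials \cite{Zhou}. The present paper answers both questions, for $SU(2n)$ and with constants independent of $n$.

Fix $n\ge1$ and let $\mathcal M$ be the space of complex $n\times n$ matrices. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\langle\cdot,\cdot\rangle$ for its inner product, and $\|\cdot\|_\infty$ for the operator norm. Throughout, $1<p\le2$, $q=p/(p-1)$, and $\|f\|_{L^p}^p=\int_\R\|f(x)\|_2^p\,dx$. The Zakharov--Shabat operator with potential $f\in L^p(\R;\mathcal M)$ is
\[
L:=iJ(\partial_x-V),\qquad
J:=\begin{pmatrix}\Id&0\\0&-\Id\end{pmatrix},\qquad
V:=\begin{pmatrix}0&f\\-f^*&0\end{pmatrix}.
\]
Its domain consists of the locally absolutely continuous $\psi\in L^2(\R;\C^{2n})$ with $L\psi\in L^2$.

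\begin{definition}
The soliton mass of $f$ is
\[
\nu(f):=4\sum_j\Im\lambda_j\in[0,\infty],
\]
where $\lambda_j$ runs through the eigenvalues of $L$ in the open upper half-plane $\C_+$, repeated according to algebraic multiplicity.
\end{definition}

Our first theorem determines the largest soliton mass that a potential of given $L^p$ norm can have.

\begin{theorem}\label{thm:LT}
For every $f\in L^p(\R;\mathcal M)$,
\begin{equation}\label{eq:LT}
K_p\,\nu(f)^{p-1}\le\|f\|_{L^p}^p,\qquad
K_p:=\frac{p\,q^{p-1}}{2^p}\,\frac{\Gamma(p/2)^2}{\Gamma(p)}.
\end{equation}
Equality holds for the potentials
\begin{equation}\label{eq:extremizer}
f(x)=\frac{p\mu}{2}\sech\big(\mu(x-x_0)\big)\,e^{-2i\xi_0x}\,uv^*,
\end{equation}
where $\mu>0$, $x_0,\xi_0\in\R$, and $u,v\in\C^n$ are unit vectors. If $p<2$, these are the only nonzero extremizers.
\end{theorem}

Since $K_2=1$ and $K_p\to\pi/2$ as $p\to1$, the theorem joins the two classical endpoint results. The best constant is already attained with one eigenvalue, as in the sharp Lieb--Thirring inequality of Hundertmark, Lieb and Thomas \cite{HLT}. We prove Theorem~\ref{thm:LT} in Section~\ref{sec:LT}. The main tool is the dressing transformation of Zakharov and Shabat \cite{ZS}, in the matrix form of Sakhnovich \cite{SSR}. Transformations that remove eigenvalues were used for Lieb--Thirring inequalities by Benguria and Loss \cite{BL}. Here we remove all eigenvalues at once and extract a single scalar differential inequality.

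We turn to the radiation. For $f\in L^1(\R;\mathcal M)$ and $\Im\lambda\ge0$, let $A(x,\lambda)$ and $B(x,\lambda)$ solve
\begin{equation}\label{eq:AB}
A'=fB,\qquad B'=2i\lambda B-f^*A,\qquad (A,B)\to(\Id,0)\ \text{ as }x\to-\infty.
\end{equation}
For real $\lambda$, the limits of $A$ and $e^{-2i\lambda x}B$ as $x\to+\infty$ form the first block column of the $SU(2n)$-valued nonlinear Fourier transform of $f$. Set
\[
A(\lambda):=\lim_{x\to+\infty}A(x,\lambda),\qquad a:=\det A,\qquad
\rho(\xi):=-\log|a(\xi)|^2\quad(\xi\in\R).
\]
The function $A$ is analytic in $\C_+$ and continuous on its closure, satisfies $\|A\|_\infty\le1$, and tends to $\Id$ at infinity. The zeros of $a$ in $\C_+$ are the eigenvalues $\lambda_j$. By inner-outer factorization \cite[Chapter II]{Garnett}, there is a finite positive singular measure $\sigma$ such that, for $y>0$,
\begin{equation}\label{eq:factorization}
-\log|a(iy)|^2=\int_\R\frac{y}{\xi^2+y^2}\Big(\rho(\xi)\frac{d\xi}{\pi}+d\sigma(\xi)\Big)
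+\sum_j\log\Big|\frac{iy-\overline{\lambda_j}}{iy-\lambda_j}\Big|^2 .
\end{equation}
Here $\sigma$ is the measure of the singular inner factor of $a$. If also $f\in L^2$, multiplying by $y$ and letting $y\to\infty$ gives the Plancherel identity
\[
\int_\R\rho\dxi+\sigma(\R)+\nu(f)=\|f\|_{L^2}^2 .
\]
We write $L^r_\xi$ for $L^r(\R,d\xi/\pi)$. The literal analog of the $SU(1,1)$ inequality would bound $\|\rho^{1/2}\|_{L^q_\xi}$ by $\|f\|_{L^p}$. Our next result shows that this is correct for the small values of $\rho$.

\begin{theorem}\label{thm:HY}
For every $f\in L^1\cap L^p(\R;\mathcal M)$,
\begin{equation}\label{eq:HY}
\int_\R\min(\rho,\rho^{q/2})\dxi+\sigma(\R)\le\big(5\|f\|_{L^p}\big)^q .
\end{equation}
\end{theorem}

For the large values of $\rho$, the answer depends on the area $\int_\R\|f(x)\|_\infty\,dx$ of the potential.

\begin{theorem}\label{thm:area}
There is an absolute constant $C$ such that every $f\in L^p(\R;\mathcal M)$ of area at most $\pi/2$ satisfies
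\begin{equation}\label{eq:area}
\|\rho^{1/2}\|_{L^q_\xi}\le C\sqrt q\,\|f\|_{L^p}.
\end{equation}
The order $\sqrt q$ cannot be improved.
\end{theorem}

Both constants stay bounded as $p\to2$, which is the uniformity asked for in \cite{MTT}. The proofs are in Section~\ref{sec:HY}. They begin with the idea of \cite{Suragan} to freeze the nonlinear evolution and interpolate the resulting linear operator. Our last theorem, proved in Section~\ref{sec:examples}, shows that the preceding results are optimal in several further respects.

\begin{theorem}\label{thm:examples}
Let $n=1$, $\varepsilon>0$, $0<\theta<\frac12$ and $c\ge0$. Let $(y_j)$ be a summable sequence of positive numbers, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\limsup_{t\to\infty}\Phi(t)/t=\infty$. Then there is a potential with
\[
\|f\|_{L^1}<\frac\pi2+\varepsilon,\qquad |f(x)|\le C_f\,e^{-|x|^\theta},
\]
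such that the zeros of $a$ in $\C_+$ are exactly the points $iy_j$, the measure $\sigma$ equals $c\delta_0$, and $\int_\R\Phi(\rho)\,d\xi=\infty$.
\end{theorem}

Taking $\Phi(t)=t^{q/2}$, we see that \eqref{eq:area} fails for every $p<2$ once the area is allowed to exceed $\pi/2$. Moreover, the linear growth in \eqref{eq:HY} cannot be increased, and no power of $\Im\lambda_j$ below the first can be summed. Appendix~\ref{sec:Pavlov} recalls Pavlov's argument \cite{Pavlov}, which shows that Theorem~\ref{thm:examples} is false for $\theta=\frac12$.

We do not determine the best constants in \eqref{eq:HY} and \eqref{eq:area}. Nor do we address the conjecture of \cite{KOR} that the best constant for $SU(1,1)$ is Beckner's. A glossary follows the references.

\section{Dressing and the proof of Theorem \ref{thm:LT}}\label{sec:LT}

\subsection{Overview of the proof}

Removing eigenvalues of total mass $\nu$ changes the potential from $f$ to $f-\gamma$. The mass $m(x)$ removed to the left of $x$ passes from $0$ to $\nu$, with
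\[
m'=\|f\|_2^2-\|f-\gamma\|_2^2 .
\]
Up to sign, $\gamma$ is the off-diagonal block of a positive semidefinite matrix whose diagonal blocks have traces $\nu-m$ and $m$. Hence $\|\gamma\|_2^2\le m(\nu-m)$, however many eigenvalues are removed. What remains is a control problem for the scalar $m$, which Young's inequality solves. We derive all needed identities directly.

\subsection{The dressing matrix}

Call a finite-dimensional subspace $W$ of the domain of $L$ admissible if $LW\subset W$ and the spectrum of $L|_W$ lies in $\C_+$. Put $\nu_W:=4\Im\tr(L|_W)$. Then $\nu(f)$ is the supremum of $\nu_W$ over admissible $W$.

Let $W$ be admissible of dimension $N\ge1$. Arrange a basis of $W$ as the columns of a $2n\times N$ matrix function $\Psi$, with upper and lower $n\times N$ blocks $\Psi_1$ and $\Psi_2$. Then $L\Psi=i\Psi Z$ for a constant matrix $Z$ whose eigenvalues have positive real part, and $2\tr(Z+Z^*)=\nu_W$. Explicitly,
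\begin{equation}\label{eq:Psi}
\Psi_1'=\Psi_1Z+f\Psi_2,\qquad \Psi_2'=-\Psi_2Z-f^*\Psi_1 .
\end{equation}
The integrals of $\|f\|_2$ over unit intervals are uniformly bounded. By Gronwall's inequality, the values of $\|\Psi\|_2$ on any unit interval are therefore comparable. Since $\Psi\in L^2$, it is bounded. Define
\[
P(x):=\int_0^\infty e^{-sZ^*}\Psi(x)^*\Psi(x)e^{-sZ}\,ds .
\]

\begin{lemma}\label{lem:P}
The matrix $P(x)$ is positive definite for every $x$, and
\begin{equation}\label{eq:P}
Z^*P+PZ=\Psi^*\Psi,\qquad P'=\Psi_1^*\Psi_1-\Psi_2^*\Psi_2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the $s$-derivative of the integrand gives the first identity. The map $X\mapsto Z^*X+XZ$ is injective by the assumption on the spectrum of $Z$. Since $V^*=-V$, equation \eqref{eq:Psi} gives
\[
(\Psi^*\Psi)'=Z^*(\Psi^*J\Psi)+(\Psi^*J\Psi)Z,
\]
and the second identity follows by differentiating the first.

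The kernel $E$ of $P(x_0)$ consists of the vectors $v$ with $\Psi(x_0)e^{-sZ}v=0$ for all $s\ge0$, so it is invariant under $Z$. Thus $\Psi|_E$ solves a linear differential equation and vanishes at $x_0$. It then vanishes identically, and $E=\{0\}$ because the columns of $\Psi$ are linearly independent.
\end{proof}

We now define
\[
\Lambda_W=\begin{pmatrix}\Lambda_{11}&\Lambda_{12}\\\Lambda_{21}&\Lambda_{22}\end{pmatrix}:=2\Psi P^{-1}\Psi^*,
\qquad m:=\tr\Lambda_{22},\qquad \gamma:=-\Lambda_{12}.
\]

\begin{lemma}\label{lem:dressing}
The matrix $\Lambda_W(x)$ is positive semidefinite and has trace $\nu_W$ for every $x$. Furthermore,
\begin{gather}
\|\gamma\|_2^2\le m(\nu_W-m),\label{eq:constraint}\\
m'=2\Re\langle f,\gamma\rangle-\|\gamma\|_2^2,\label{eq:m}\\
\lim_{x\to-\infty}m(x)=0,\qquad\lim_{x\to+\infty}m(x)=\nu_W.\label{eq:limits}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, we have $\tr\Lambda_W=2\tr(P^{-1}\Psi^*\Psi)=2\tr(Z+Z^*)=\nu_W$. With $X_i:=\sqrt2\,\Psi_iP^{-1/2}$, inequality \eqref{eq:constraint} reads
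\begin{equation}\label{eq:CS}
\|X_1X_2^*\|_2^2=\tr\big(X_1^*X_1\,X_2^*X_2\big)\le\tr(X_1^*X_1)\,\tr(X_2^*X_2).
\end{equation}

To prove \eqref{eq:m}, differentiate $\Lambda_{22}=2\Psi_2P^{-1}\Psi_2^*$ using \eqref{eq:Psi} and \eqref{eq:P}. This gives
\begin{align*}
\Lambda_{22}'={}&-2\Psi_2(ZP^{-1}+P^{-1}Z^*)\Psi_2^*-f^*\Lambda_{12}-\Lambda_{21}f\\
&-2\Psi_2P^{-1}(\Psi_1^*\Psi_1-\Psi_2^*\Psi_2)P^{-1}\Psi_2^* .
\end{align*}
Again by \eqref{eq:P},
\[
ZP^{-1}+P^{-1}Z^*=P^{-1}(\Psi_1^*\Psi_1+\Psi_2^*\Psi_2)P^{-1}.
\]
The terms containing $\Psi_2^*\Psi_2$ cancel, leaving
\[
\Lambda_{22}'=-\Lambda_{21}\Lambda_{12}-f^*\Lambda_{12}-\Lambda_{21}f .
\]
Taking the trace yields \eqref{eq:m}.

For the limit at $+\infty$, set $Y:=\Psi e^{-xZ}$ and $Q:=e^{-xZ^*}Pe^{-xZ}$. Both tend to zero as $x\to+\infty$, since $\Psi$ and $P$ are bounded. They satisfy
\[
\Lambda_W=2YQ^{-1}Y^*,\qquad Y_1'=fY_2,\qquad Q'=-2Y_2^*Y_2 .
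\]
Fix $x$, and put $g(t):=\sqrt2\,\|Y_2(t)Q(x)^{-1/2}\|_2$ for $t\ge x$. The equation for $Q$ shows that $\int_x^\infty g^2=N$. It also shows that $Q(t)\le Q(x)$, whence $g(t)^2\le m(t)\le\nu_W$. As $q\ge2$, the $L^q$ norm of $g$ is bounded independently of $x$. Since $Y_1(x)=-\int_x^\infty fY_2$, H\"older's inequality gives
\[
(\nu_W-m(x))^{1/2}=\sqrt2\,\|Y_1(x)Q(x)^{-1/2}\|_2\le\|f\|_{L^p(x,\infty)}\|g\|_{L^q}.
\]
The right side tends to zero as $x\to+\infty$.

At $-\infty$ we use $Y:=\Psi e^{xZ}$ and $Q:=e^{xZ^*}Pe^{xZ}$ instead. Now $Y_2'=-f^*Y_1$ and $Q'=2Y_1^*Y_1$, and the same estimate bounds $m(x)^{1/2}$ by a constant multiple of $\|f\|_{L^p(-\infty,x)}$.
\end{proof}

\subsection{Proof of the inequality}

Let $c_p:=2^{-p}pq^{p-1}$.

\begin{lemma}\label{lem:young}
If $r\ge0$, $w>0$ and $0\le t\le w$, then
\[
c_p\,w^{p-2}(2rt-t^2)\le r^p .
\]
If $p<2$, equality holds only for $(r,t)=(0,0)$ and $(r,t)=(qw/2,w)$.
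\end{lemma}

\begin{proof}
By homogeneity we may take $w=1$. Young's inequality for the numbers $2rq^{-1/q}$ and $q^{1/q}t$ gives $2rt\le r^p/c_p+t^q$, with equality only if $r=\frac q2t^{q-1}$. Finally $t^q\le t^2$, and for $q>2$ this is strict unless $t\in\{0,1\}$.
\end{proof}

Let $W\neq\{0\}$ be admissible, and abbreviate $\nu=\nu_W$. By \eqref{eq:limits}, there is an open interval $I$, possibly unbounded, on which $0<m<\nu$ and at whose left and right ends $m$ tends to $0$ and $\nu$, respectively. Define
\[
w:=\sqrt{m(\nu-m)},\qquad H(s):=\int_0^s\big(\tau(\nu-\tau)\big)^{\frac p2-1}\,d\tau .
\]
By \eqref{eq:constraint}, \eqref{eq:m} and Lemma~\ref{lem:young}, almost everywhere on $I$ we have
\begin{equation}\label{eq:pointwise}
c_p\,(H\circ m)'=c_p\,w^{p-2}m'\le c_p\,w^{p-2}\big(2\|f\|_2\|\gamma\|_2-\|\gamma\|_2^2\big)\le\|f\|_2^p .
\end{equation}
Integrating over compact subintervals that exhaust $I$, we obtain
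\[
\|f\|_{L^p}^p\ge c_pH(\nu)=c_p\,\frac{\Gamma(p/2)^2}{\Gamma(p)}\,\nu^{p-1}=K_p\,\nu_W^{p-1}.
\]
Taking the supremum over $W$ proves \eqref{eq:LT}.

\subsection{The cases of equality}

Let $f$ be as in \eqref{eq:extremizer}. After a translation we may assume $x_0=0$. Differentiation shows that
\[
\psi(x)=(\cosh\mu x)^{-p/2}\begin{pmatrix}e^{-\mu x/2-i\xi_0x}\,u\\-e^{\mu x/2+i\xi_0x}\,v\end{pmatrix}
\]
is an eigenfunction with eigenvalue $\xi_0+i(p-1)\mu/2$. Hence $\nu(f)\ge2(p-1)\mu$. Since $\int_\R\sech^p=2^{p-1}\Gamma(p/2)^2/\Gamma(p)$, we have
\[
\|f\|_{L^p}^p=\frac{p^p\mu^{p-1}}2\,\frac{\Gamma(p/2)^2}{\Gamma(p)}=K_p\big(2(p-1)\mu\big)^{p-1}.
\]
Thus equality holds in \eqref{eq:LT}.

Conversely, let $p<2$ and let $f\ne0$ be an extremizer, so that $0<\nu:=\nu(f)<\infty$. To allow for infinitely many eigenvalues, we first pass to a limit in $W$. For $z\in\C^{2n}$,
\[
\langle\Lambda_Wz,z\rangle=2\max_{v\in\C^N}\big(2\Re\langle\Psi v,z\rangle-\langle Pv,v\rangle\big).
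\]
This shows that $\Lambda_W$ does not depend on the basis. It also shows that $\Lambda_W\le\Lambda_{W'}$ for admissible $W\subset W'$: if we extend a basis of $W$ to one of $W'$, the matrix $P$ for $W$ is the upper left block of the one for $W'$.

Choose an increasing sequence of admissible spaces $W_k$ with $\nu_{W_k}\to\nu$, where $W_1$ is spanned by an eigenfunction $\psi$ with eigenvalue $\lambda$. The matrices $\Lambda_{W_k}$ increase and have constant, convergent traces. They therefore converge uniformly to a continuous function $\Lambda$. All conclusions of Lemma~\ref{lem:dressing} hold for $\Lambda$ with $\nu$ in place of $\nu_W$, as one sees by passing to the limit in the integrated form of \eqref{eq:m}.

We run the preceding subsection with $\Lambda$. Equality in \eqref{eq:LT} forces equality in \eqref{eq:pointwise} almost everywhere on $I$. By Lemma~\ref{lem:young}, at almost every point of $I$ either $f=\gamma=0$, or
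\begin{equation}\label{eq:equality}
\|\gamma\|_2=w,\qquad f=\tfrac q2\,\gamma .
\end{equation}
The continuous function $\|\gamma\|_2/w$ thus takes only the values $0$ and $1$, so it is constant on $I$. As $m$ is not constant, \eqref{eq:equality} holds almost everywhere on $I$, and $m'=(q-1)m(\nu-m)$. Solutions of this equation do not reach $0$ or $\nu$ in finite time. Hence $I=\R$, and with $\mu:=(q-1)\nu/2$ and some $x_0$,
\begin{equation}\label{eq:modulus}
\|f\|_2=\frac q2\,w=\frac{p\mu}2\sech\big(\mu(x-x_0)\big).
\end{equation}

It remains to find the direction of $f$. Write $\Lambda=XX^*$, where $X$ has block rows $X_1$ and $X_2$. Both are nonzero and give equality in \eqref{eq:CS}. Thus $X_1^*X_1$ and $X_2^*X_2$ are multiples of one rank-one projection, and $\Lambda$ has rank one. Since $\Lambda\ge\Lambda_{W_1}=4\Im\lambda\,\psi\psi^*/|\psi|^2$, we conclude that
\[
\Lambda=\nu\,\frac{\psi\psi^*}{|\psi|^2},\qquad f=-\frac{q\nu}2\,\frac{\psi_1\psi_2^*}{|\psi|^2}.
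\]
Inserting this into \eqref{eq:Psi} gives $\psi_1'=(-i\xi_0+r_1)\psi_1$ and $\psi_2'=(i\xi_0+r_2)\psi_2$, with $\xi_0=\Re\lambda$ and real scalar functions $r_1,r_2$. So $f$ is a positive multiple of $e^{-2i\xi_0x}uv^*$ for fixed unit vectors $u$ and $v$. Together with \eqref{eq:modulus}, this finishes the proof of Theorem~\ref{thm:LT}.

\section{The Hausdorff--Young inequalities}\label{sec:HY}

\subsection{The frozen operator}

For real $\xi$, define
\[
\kappa(\xi):=2\Re\tr(\Id-A(\xi)).
\]
Let $w_1,\dots,w_n$ be the eigenvalues of $A(\xi)$. Schur's inequality and $\|A\|_2^2\le n$ give
\begin{equation}\label{eq:Schur}
\sum_i|1-w_i|^2\le\|\Id-A(\xi)\|_2^2\le\kappa(\xi).
\end{equation}

\begin{lemma}\label{lem:kappa}
For $f\in L^1\cap L^p(\R;\mathcal M)$, we have $\|\kappa^{1/2}\|_{L^q_\xi}\le\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
Convergence of potentials in $L^1$ implies uniform convergence of $A$. By Fatou's lemma, we may therefore assume that $\|f(x)\|_\infty\le M$ for all $x$ and that $f$ is supported in $[-R,R]$.

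Let $U(x,t;\lambda)$, $x\ge t$, be the propagator of the system \eqref{eq:AB}. It is entire in $\lambda$, unitary for real $\lambda$, and of norm at most one in $\C_+$. For $h:[-R,R]\to\mathcal M$, set
\[
Th(\xi):=\int_{-R}^RU(R,t;\xi)\begin{pmatrix}0\\h(t)\end{pmatrix}dt .
\]
By Duhamel's formula, $T(-f^*)$ has blocks $A(R,\xi)-\Id$ and $B(R,\xi)$. Unitarity then gives $\|T(-f^*)\|_2^2=\kappa$. The linear operator $T$ has norm at most one from $L^1$ to $L^\infty_\xi$. By the Riesz--Thorin theorem for Hilbert space valued functions, it suffices to show that $T$ is an isometry from $L^2$ to $L^2_\xi$.

Expanding the square and applying Poisson's formula, we find
\begin{equation}\label{eq:poisson}
\int_\R\frac{y^2\|Th(\xi)\|_2^2}{\xi^2+y^2}\dxi
=2y\Re\iint_{t<x}\langle U_{22}(x,t;iy)h(t),h(x)\rangle\,dt\,dx .
\end{equation}
Two applications of Duhamel's formula give
\[
U_{22}(x,t;iy)=e^{-2y(x-t)}\Id-\iint_{t<s'<s<x}e^{-2y(x-s+s'-t)}f(s)^*U_{11}(s,s';iy)f(s')\,ds'\,ds .
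\]
The last integral has operator norm at most $M^2/(2y)^2$. Hence the right side of \eqref{eq:poisson} tends to $\|h\|_{L^2}^2$ as $y\to\infty$. The left side tends to $\|Th\|_{L^2_\xi}^2$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HY}}

Split $\rho=\rho_0+\rho_1$, where $\rho_0$ is the sum of $-\log|w_i|^2$ over the eigenvalues with $|1-w_i|\le\frac12$. For these, $-\log|w_i|^2\le4(1-\Re w_i)$, so that
\begin{equation}\label{eq:near}
\rho_0\le2\kappa .
\end{equation}
To control $\rho_1$, we subtract a Taylor polynomial from the logarithm, as is customary for regularized determinants. Let $k$ be the integer with $k<q\le k+1$, and for $|w|\le1$ put
\[
u(w):=-\log|w|^2-2\Re\sum_{j=1}^k\frac{(1-w)^j}j .
\]
If $|1-w|\le\frac12$, summing the tail of the Taylor series gives $|u(w)|\le2|1-w|^q$. If $|1-w|>\frac12$, then $|1-w|^j\le2^{q-j}|1-w|^q$ for $j\le k$, and so
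\[
u(w)\ge-\log|w|^2-2^{q+1}|1-w|^q .
\]
Let $\mathcal U(\lambda)$ be the sum of $u$ over the eigenvalues of $A(\lambda)$. By \eqref{eq:Schur}, on the real line we have
\begin{equation}\label{eq:Ulower}
\mathcal U\ge\rho_1-2^{q+1}\kappa^{q/2}.
\end{equation}
The difference between $\mathcal U$ and $-\log|a|^2$ is the real part of the trace of a polynomial in $A$, hence a bounded harmonic function. Dropping the nonnegative sum in \eqref{eq:factorization}, we obtain
\begin{equation}\label{eq:Upoisson}
y\,\mathcal U(iy)\ge\int_\R\frac{y^2}{\xi^2+y^2}\Big(\mathcal U(\xi)\frac{d\xi}\pi+d\sigma(\xi)\Big).
\end{equation}
By \eqref{eq:AB}, the bound $\|A(t,iy)\|_\infty\le1$ and Young's convolution inequality,
\[
\|\Id-A(iy)\|_2\le\iint_{t<x}e^{-2y(x-t)}\|f(x)\|_2\|f(t)\|_2\,dt\,dx\le(qy)^{-2/q}\|f\|_{L^p}^2 .
\]
Thus $\mathcal U(iy)=O(y^{-2})$ as $y\to\infty$. Letting $y\to\infty$ in \eqref{eq:Upoisson}, and using \eqref{eq:Ulower} and Lemma~\ref{lem:kappa}, we get
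\[
\int_\R\rho_1\dxi+\sigma(\R)\le2^{q+1}\|f\|_{L^p}^q .
\]
Finally, $\min(\rho,\rho^{q/2})\le(2\rho_0)^{q/2}+2\rho_1$. By \eqref{eq:near} and Lemma~\ref{lem:kappa}, the left side of \eqref{eq:HY} is at most
\[
(2^q+2^{q+2})\|f\|_{L^p}^q\le5^q\|f\|_{L^p}^q .
\]

\subsection{Proof of Theorem \ref{thm:area}}

By approximation and Fatou's lemma, we may assume that $f$ is smooth, compactly supported, and of area less than $\pi/2$. For real $\xi$ and a unit vector $v$, the curve
\[
x\mapsto\big(A(x,\xi)v,\ e^{-2i\xi x}B(x,\xi)v\big)
\]
starts at $(v,0)$ and moves on the unit sphere with speed at most $\|f(x)\|_\infty$. Hence $\Re\langle A(\xi)v,v\rangle\ge\delta$ for some $\delta>0$ independent of $\xi$ and $v$. By Poisson's formula, the same holds in $\C_+$. Using the principal logarithm, we may therefore define
\[
G:=-\tr\big(\log A+\Id-A\big),
\]
which is analytic in $\C_+$ and continuous on its closure. An integration by parts in \eqref{eq:AB} gives $\Id-A=O(|\lambda|^{-1})$, so that $G=O(|\lambda|^{-2})$.

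On the right half of the unit disc, the imaginary part of $-\log w-(1-w)$ and the negative part of its real part are $O(|1-w|^2)$. By \eqref{eq:Schur}, on the real line we thus have
\begin{equation}\label{eq:G}
\rho=2\Re G+\kappa,\qquad|\Im G|+(\Re G)_-\le C\kappa .
\end{equation}
Put $r:=q/2$. By Lemma~\ref{lem:kappa}, it suffices to show that $\|\Re G\|_{L^r_\xi}\le Cr\|\kappa\|_{L^r_\xi}$. For $r\ge2$ this follows from \eqref{eq:G} and the theorem of M.~Riesz on conjugate functions, whose constant is $O(r)$.

For $1\le r\le2$ we use the function
\[
\phi(z):=|z|^r\cos(r\arg z),\qquad|\arg z|\le\pi,
\]
of Pichorides \cite{Pichorides}. It is superharmonic on $\C$. Indeed, it is harmonic off the negative half-axis, it is the minimum of its two harmonic branches near that axis, and its circular means about the origin are nonpositive. Hence $\phi(G(iy))$ dominates the Poisson integral of $\phi\circ G$. Multiplying by $y$ and letting $y\to\infty$ gives $\int_\R\phi(G)\,d\xi\le0$. Distinguishing whether or not $|\arg z|\le\pi/6$, we see that
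\[
\phi(z)\ge\tfrac12|z|^r-6\big(|\Im z|+(\Re z)_-\big)^r .
\]
Together with \eqref{eq:G}, this yields $\|G\|_{L^r_\xi}\le C\|\kappa\|_{L^r_\xi}$ and proves \eqref{eq:area}.

For the last assertion, let $n=1$ and $\zeta:=-2i\lambda$. The potential $\mu\sech(\mu x)$ has area $\pi/2$ on $(-\infty,0)$, and the solution of \eqref{eq:AB} is
\begin{equation}\label{eq:halfsoliton}
A(x,\lambda)=\frac{\zeta-\mu\tanh\mu x}{\zeta+\mu},\qquad B(x,\lambda)=-\frac{\mu\sech\mu x}{\zeta+\mu}.
\end{equation}
So $f=\mathbf 1_{(-\infty,0)}\sech$ has $\rho(\xi)=\log(1+1/(4\xi^2))$, which is at least $q$ for $|\xi|\le\frac12e^{-q/2}$. Thus $\|\rho^{1/2}\|_{L^q_\xi}$ is bounded below by a multiple of $\sqrt q$, while $\|f\|_{L^p}$ is bounded uniformly in $p$.

\section{Construction of the examples}\label{sec:examples}

\subsection{Overview of the proof of Theorem \ref{thm:examples}}

In this section $n=1$, and we use the variable $\zeta=-2i\lambda$ in the right half-plane. By \eqref{eq:halfsoliton}, the left half of a soliton produces a simple zero of $a$ at $\zeta=0$. We attach a small potential on the right half-line that replaces this factor $\zeta$ by a prescribed function $h(\zeta)$. We then choose $h$ to contain the desired inner and outer factors. As in \cite{Pavlov}, a factor vanishing to infinite order at the origin keeps $h$ regular enough.

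\subsection{Small potentials on the half-line}

Let $\mathcal A$ be the space of functions $F$ on $(0,\infty)$ for which
\[
\|F\|:=\|e^{x^\theta}F\|_{L^1}+\|e^{x^\theta}F\|_{L^\infty}<\infty .
\]
It is a Banach algebra under convolution. We identify $F$ with its Laplace transform $\int_0^\infty F(x)e^{-\zeta x}\,dx$ and adjoin a unit when needed.

\begin{lemma}\label{lem:attach}
Let $\varepsilon>0$ and $h(\zeta)=\zeta-F(\zeta)$ with $F\in\mathcal A$. For all sufficiently large $\mu$, there is a potential with $\|f\|_{L^1}<\pi/2+\varepsilon$ and $|f(x)|\le C_fe^{-|x|^\theta}$ such that
\[
a=\alpha(\zeta)\,\frac{h(\zeta)}{\zeta+\mu},
\]
where $\alpha$ is analytic and $|\alpha-1|\le\frac12$ in the right half-plane.
\end{lemma}

\begin{proof}
Let $f$ equal $\mu\sech(\mu x)$ for $x<0$ and a function $\varphi\in\mathcal A$ for $x>0$. Picard iteration in \eqref{eq:AB} gives $a=\alpha A(0,\lambda)+\beta B(0,\lambda)$. Here $\alpha-1$ and $\beta$ are the sums, over even and odd $N\ge1$ respectively, of the terms
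\[
(-1)^{\lfloor N/2\rfloor}\int_{0<t_1<\dots<t_N}\varphi(t_N)\overline{\varphi(t_{N-1})}\varphi(t_{N-2})\cdots\,e^{-\zeta(t_N-t_{N-1}+t_{N-2}-\cdots)}\,dt .
\]
The alternating sum in the exponent lies in $[0,t_N]$. Using it as an integration variable in place of $t_N$, we see that the $N$-th term is a real $N$-linear map into $\mathcal A$ of norm at most one.

Consequently, on the ball $\|\varphi\|\le\delta\le\frac12$ we have $\|\alpha-1\|\le\frac12$ and $\beta/\alpha=\varphi+\mathcal R(\varphi)$, where $\mathcal R(0)=0$ and $\mathcal R$ has Lipschitz constant $O(\delta^2)$. For large $\mu$, the contraction principle gives $\varphi$ with $\beta/\alpha=F/\mu$ and $\|\varphi\|\le2\|F\|/\mu$. By \eqref{eq:halfsoliton},
\[
a=\frac{\alpha\zeta-\mu\beta}{\zeta+\mu}=\alpha\,\frac{\zeta-F}{\zeta+\mu}.
\]
Finally, $\|f\|_{L^1}\le\pi/2+2\|F\|/\mu$, and $f$ has the stated decay.
\end{proof}

\subsection{Choice of the function $h$}

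Choose $t_j\ge1$ tending to infinity with $\Phi(t_j)\ge4^jt_j$, and put $\delta_j:=2^{-j-1}/t_j$ for $j\ge1$. Define
\[
\Theta(\zeta):=\exp\Big(-\frac c\zeta-\sum_j\frac{2^{-j}}{\zeta+\delta_j}\Big)\prod_j\frac{\zeta-2y_j}{\zeta+2y_j},
\qquad b:=c+1+4\sum_jy_j .
\]
Fix $s$ with $2\theta<s<1$, and let
\[
g(\zeta):=\exp\big(-\zeta^{-s}(1+\zeta)^{s-2}\big),\qquad h(\zeta):=(\zeta+b)\,g(\zeta)\,\Theta(\zeta).
\]
The exponent in $g$ equals $-\zeta^{-2}(1+1/\zeta)^{s-2}$, so $g$ and $\Theta$ are analytic off $[-b,0]$, including at infinity. There we have $g=1+O(\zeta^{-2})$ and $\Theta=1-b/\zeta+O(\zeta^{-2})$. Hence $\zeta-h(\zeta)$ is analytic at infinity and vanishes there.

\begin{lemma}\label{lem:flat}
The function $\zeta-h(\zeta)$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
We have $|\Theta|\le1$ in the right half-plane. For $\zeta=-x+iy$ with $x\ge0$ and $y\ne0$, estimating each factor separately gives
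\[
\log|\Theta(\zeta)|\le bx/y^2 .
\]
Near the origin, in the region $\Re\zeta\ge-|\Im\zeta|^{2-s}$, we have $\log|g|\le-c_0|\zeta|^{-s}$ for some $c_0>0$, because $s<1$. Thus there are small constants $\eta,c_1>0$ such that, near the origin,
\begin{equation}\label{eq:flat}
|h(\zeta)|\le C\exp(-c_1|\zeta|^{-s})\qquad\text{if }\ \Re\zeta\ge-\eta|\Im\zeta|^{2-s}.
\end{equation}

Let $\mathcal C$ be a positively oriented contour that follows the curve $\Re\zeta=-\eta|\Im\zeta|^{2-s}$ near the origin and closes up around $[-b,0)$ within the open left half-plane. For $x>0$, define
\[
F(x):=\frac1{2\pi i}\int_{\mathcal C}(\zeta-h(\zeta))e^{x\zeta}\,d\zeta=-\frac1{2\pi i}\int_{\mathcal C}h(\zeta)e^{x\zeta}\,d\zeta .
\]
By \eqref{eq:flat}, the function $\zeta-h$ is continuous on the closed exterior of $\mathcal C$. Cauchy's formula then shows that it is the Laplace transform of $F$. Near the origin, the last integrand is at most
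\[
C\exp\big(-\eta x|y|^{2-s}-c_2|y|^{-s}\big),\qquad y=\Im\zeta,
\]
for some $c_2>0$. Distinguishing whether or not $|y|\ge x^{-1/2}$, we bound this by $C\exp(-c_3x^{s/2})$. The rest of the contour contributes an exponentially small term. Since $s/2>\theta$, we conclude that $F\in\mathcal A$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:examples}}

Lemmas~\ref{lem:attach} and \ref{lem:flat} provide a potential with the required area and decay for which
\[
a=\alpha\,\frac{\zeta+b}{\zeta+\mu}\,g\,\Theta .
\]
The first two factors are bounded above and below, hence outer. The factor $g$ is bounded, and it is outer because $\log g$ lies in the Hardy space $H^1$ of the half-plane. The factor $\exp(-\sum_j2^{-j}/(\zeta+\delta_j))$ is outer by monotone convergence. The inner factor of $a$ is therefore $e^{-c/\zeta}$ times the Blaschke product in $\Theta$. Its zeros are $\lambda=iy_j$, and $-\log|e^{-c/\zeta}|^2=c\Im\lambda/|\lambda|^2$ shows that $\sigma=c\delta_0$.

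Finally, there is a constant $C$ such that, for every $j$,
\[
\rho(\xi)\ge\frac{2^{1-j}\delta_j}{\delta_j^2+4\xi^2}-C\ge2t_j-C\qquad\text{if }0<|\xi|\le\delta_j/2 .
\]
For large $j$ this gives $\int_\R\Phi(\rho)\,d\xi\ge\delta_j\Phi(t_j)\ge2^{j-1}$. The integral is thus infinite, and the theorem follows.

\appendix

\section{The decay threshold}\label{sec:Pavlov}

The following is Pavlov's argument \cite{Pavlov}, transcribed to the present setting.

\begin{lemma}
Let $n=1$, and assume $\int_\R e^{c\sqrt{|x|}}|f(x)|\,dx<\infty$ for some $c>0$. Then $a$ has finitely many zeros in the closed upper half-plane, $\sigma=0$, and all positive powers of $\rho$ are locally integrable.
\end{lemma}

\begin{proof}
In the $N$-linear term of the Picard expansion of $a$, the frequency $\tau$ satisfies $0\le\tau\le t_N-t_1$, so $\sqrt\tau\le\sqrt{|t_1|}+\sqrt{|t_N|}$. Hence $a(\lambda)=1+\int_0^\infty e^{2i\lambda\tau}F(\tau)\,d\tau$ with $e^{c\sqrt\tau}F\in L^1$. It follows that $|a^{(j)}|\le C^{j+1}(j!)^2$ on the closed upper half-plane.

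Suppose that all derivatives of $a$ vanish at some $\xi_0\in\R$. Taylor's formula gives $|a(\xi)|\le C^{j+1}j!\,|\xi-\xi_0|^j$ for all $j$, and so $|a(\xi)|\le C'e^{-c'/|\xi-\xi_0|}$. This contradicts the local integrability of $\log|a|$.

Thus, near each real zero $\xi_0$, the function $|a(\lambda)|$ is comparable to a power of $|\lambda-\xi_0|$ in the closed half-plane. Since $a\to1$ at infinity, the zeros are finite in number, and $\rho$ has only logarithmic singularities. The measure $\sigma$ is supported on the real zeros. An atom at $\xi_0$ would force $|a(\xi_0+iy)|\le e^{-c''/y}$, so $\sigma=0$.
\end{proof}

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

\begin{tabular}{l p{0.75\textwidth}}
$p$, $q$ & Conjugate exponents with $1<p\le2$\\
$\|\cdot\|_2$, $\|\cdot\|_\infty$ & Hilbert--Schmidt and operator norms of a matrix\\
$L^r_\xi$ & The space $L^r(\R,d\xi/\pi)$\\
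$L$ & Zakharov--Shabat operator with potential $f$\\
$\nu(f)$, $\nu_W$ & Soliton mass of $f$, and its part carried by an admissible space $W$\\
$\Lambda_W$ & Positive semidefinite dressing matrix, of trace $\nu_W$\\
$m$, $\gamma$ & The functions $\tr\Lambda_{22}$ and $-\Lambda_{12}$\\
$A$, $a$ & Upper left block of the nonlinear Fourier transform, and its determinant\\
$\rho$, $\kappa$ & The functions $-\log|a|^2$ and $2\Re\tr(\Id-A)$ on $\R$\\
$\sigma$ & Measure of the singular inner factor of $a$\\
$\zeta$ & The variable $-2i\lambda$\\
$\mathcal A$ & Convolution algebra on $(0,\infty)$ with weight $e^{x^\theta}$
\end{tabular}

\end{document}
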